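\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\Upss}{\Upsilon_{\mathrm{set}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Es}{\mathcal{E}_{\mathrm{set}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\vhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\PI}{{\varPi}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Balls maximise the exterior transport cost]{A short proof that balls maximise the exterior transport cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Ups(f)$ be the least cost of transporting a density $f\in L^1(\R^d,[0,1])$ to a density bounded by $1-f$. Candau-Tilh, Goldman and Merlet proved that, for every continuous, radial, increasing and coercive cost, balls are the only maximisers of $\Ups$ at fixed mass. We give a short proof of this theorem. It compares an arbitrary density directly with the ball, so that no existence theory for maximisers is needed. The same tools give a short proof of their existence theorem for non-radial costs, with one hypothesis removed.\medskip

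\noindent
\textbf{Keywords and phrases.} Optimal transport, Kantorovich potentials, Brunn--Minkowski inequality.\medskip

\noindent
\textbf{2020 Mathematics Subject Classification.} 49Q22, 49Q20, 49J35.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the shapes that are the most expensive to transport into their own complement. For radial costs, Candau-Tilh, Goldman and Merlet~\cite{CGM} showed that these are exactly the balls. Our aim is to prove their theorem, in its full generality, by a much shorter argument.\medskip

Let $c:\R^d\times\R^d\to\R_+$ be a continuous cost and let $\T_c(E,F)$ be the optimal transport cost between the Lebesgue measures on two sets $E$, $F$ of equal finite volume. We set
\begin{equation}\label{setproblem}
\Upss(E):=\inf\big\{\T_c(E,F):|F|=|E|,\ |E\cap F|=0\big\},\qquad \Es(m):=\sup_{|E|=m}\Upss(E).
\end{equation}
The problem has a relaxed version for densities $f\in L^1(\R^d,[0,1])$. Let $\PI_f$ be the set of positive measures $\gamma$ on $\R^d\times\R^d$ whose marginals satisfy $\gamma_x=f$ and $\gamma_y\le1-f$. Then
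\begin{equation}\label{relaxedproblem}
\Ups(f):=\inf_{\gamma\in\PI_f}\int c\,d\gamma,\qquad \E(m):=\sup\Big\{\Ups(f):f\in L^1(\R^d,[0,1]),\ \int f=m\Big\}.
\end{equation}

\subsection{Main results}\hfill

The main result is~\cite[Theorem 1.3]{CGM}. Throughout, ``increasing'' and ``decreasing'' are meant in the strict sense.

\begin{theorem}\label{thm_ball}
Let $k\in C(\R_+,\R_+)$ be increasing, with $k(0)=0$ and $k(r)\to\infty$ as $r\to\infty$, and let $c(x,y)=k(|y-x|)$. For every $m>0$, the maximisers of $\E(m)$ are exactly the characteristic functions of the balls of volume $m$, and the maximisers of $\Es(m)$ are exactly these balls. The unique minimiser of $\Upss(B_1)$ is the annulus $B_{2^{1/d}}\setminus B_1$.
\end{theorem}

The second result deals with costs $c(x,y)=k(y-x)$ which need not be radial. With the labels of~\cite{CGM}, the hypotheses are
\begin{enumerate}
\item[(H1)] $k\in C(\R^d,\R_+)$ vanishes at the origin and tends to $+\infty$ at infinity,
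\item[(H3)] $k$ is increasing along each half-line issued from the origin.
\end{enumerate}

\begin{theorem}\label{thm_exist}
Assume (H1) and (H3), and let $m>0$. Then $\E(m)=\Es(m)$ and both suprema are attained. There is a radius $R_*=R_*(m)$ such that every maximiser is supported in a closed ball of radius $R_*$.
\end{theorem}

This contains~\cite[Theorem 1.1 \& Corollary 1.2]{CGM}, where a further density condition (H2) on the sublevel sets of $k$ is required. Theorem~\ref{thm_exist} plays no role in the proof of Theorem~\ref{thm_ball}.\medskip

We now outline the proof of Theorem~\ref{thm_ball} for $m=|B_1|$. There are two steps. In the first one we show that \emph{every} density $f$, compactly supported or not, has a pair of optimal potentials:
\[
\Ups(f)=\int f\vhi-\int(1-f)u,\qquad \vhi,u\ge0,\qquad \vhi(x)-u(y)\le c(x,y).
\]
They come from a subgradient of a Lipschitz convex function on $L^1(\R^d)$ (Proposition~\ref{prop_dual}). In the second step we compare $\vhi$ with the profile
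\[
\Lambda(s):=\min_{\rho\ge1}\big\{k(\rho-s)+u^*(\rho)\big\},\qquad 0\le s\le1,
\]
where $u^*$ is the radial decreasing rearrangement of $u$. If $s<1$ and $\rho$ achieves the minimum, the constraint on $(\vhi,u)$ gives
\begin{equation}\label{intro_incl}
\{\vhi\ge\Lambda(s)\}+B_{\rho-s}\subset\{u>u^*(\rho)\}.
\end{equation}
By the Brunn--Minkowski inequality, $\{\vhi\ge\Lambda(s)\}$ has volume at most $|B_s|$, with equality only if it is a ball. Integrating over the levels yields $\Ups(f)\le\Ups(\chi_{B_1})$ together with the equality case. The restriction $\rho\ge1$ is what makes uniqueness immediate: it forces $\Lambda$ to be decreasing and the radius $\rho-s$ to be positive.

\subsection{Motivation and earlier work}\hfill

The functional $\Upss$ is the non-local term of an isoperimetric problem related to lipid bilayers, see~\cite{PR,BCL,CG}. Theorem~\ref{thm_ball} says that the two terms of that problem are in direct competition, the best shape for the perimeter being the worst one for the transport term. We know of two earlier proofs.
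\begin{enumerate}[--]
\item In~\cite{CGM}, a compactly supported maximiser is constructed first. This relies on a duality theory in compact spaces, a saturation theorem, comparison principles for potentials and for marginals, and a concentration-compactness argument. The potentials of the maximiser are then rearranged. Uniqueness requires a study of the optimal transport of the ball, which provides the strict monotonicity and the positive radius mentioned above.
\item Burchard, Carazzato and Topaloglu~\cite{BCT} independently treated the costs $|y-x|^p$ with $p>1$. They also start by constructing a maximiser, and then combine reflections with the uniqueness of optimal plans.
\end{enumerate}

The idea of rearranging a dual potential and applying the Brunn--Minkowski inequality to its level sets is due to~\cite{CGM}. General comparisons between infimal convolutions and rearrangements can be found in~\cite{DMR}. What we add is the direct construction of potentials for all densities and the formulation~\eqref{intro_incl}. Together they make all the intermediate results listed above unnecessary.

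Several standard devices are also borrowed. Filling large cubes, as in Lemma~\ref{lem_complete}, is taken from~\cite{CG,CGM}, and an approximation on small cubes similar to Lemma~\ref{lem_sets} appears in~\cite{BCT}. Obtaining a dual solution as a subgradient of a value function is classical~\cite[Chapter III]{ET}; see~\cite{KMS} for a penalisation approach to duality in another constrained transport problem. In the proof of Theorem~\ref{thm_exist}, the scaling argument and the use of the bathtub principle follow~\cite{CGM}, and the general scheme is that of~\cite{Lions}. No result of~\cite{CGM} or~\cite{BCT} is assumed.

\subsection{Organization of the article}\hfill

Section~\ref{sec_prelim} fixes the notation and states the classical results that we use. The potentials are constructed in Section~\ref{sec_dual}, and Theorem~\ref{thm_ball} is proved in Section~\ref{sec_ball}. Section~\ref{sec_exist}, which is independent of Section~\ref{sec_ball}, contains the proof of Theorem~\ref{thm_exist}.

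\section{Notation and preliminary results}\label{sec_prelim}

\subsection{Notation}\hfill

We write $B_r(x)$ for the open ball with centre $x$ and radius $r$, and $B_r:=B_r(0)$. We use $a_+:=\max(a,0)$ and $a\wedge b:=\min(a,b)$. Absolutely continuous measures are identified with Borel representatives of their densities, and uniqueness statements hold up to negligible sets. For $m>0$, $L^1_m$ is the set of $f\in L^1(\R^d,[0,1])$ with $\int f\le m$.

\subsection{Classical results}\hfill

Our only geometric tool is the Brunn--Minkowski inequality with one of the two sets a ball, see~\cite[Section 4]{Gardner} and~\cite{HM}.

\begin{theorem}\label{thm_BM}
Let $K\subset\R^d$ be non-empty, bounded and measurable, and let $r>0$. Then
\[
|K+B_r|^{1/d}\ge|K|^{1/d}+|B_r|^{1/d}.
\]
If equality holds and $|K|>0$, then $K$ is a ball up to a negligible set.
\end{theorem}

We also need two textbook facts. First, by the Hahn--Banach theorem, a continuous convex function $P:L^1(\R^d)\to\R$ has a subgradient at $0$: there is $v\in L^\infty(\R^d)$ with $P(h)\ge P(0)+\int vh$ for all $h$, see~\cite[Chapter I]{ET}. Second, for a continuous cost $c\ge0$, the infimum defining $\T_c(E,F)$ is attained by some transport plan~\cite[Theorem 1.7]{OTAM}.

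\section{Study of $\Ups$ and of its dual problem in $\R^d$}\label{sec_dual}

In this section $c(x,y)=k(y-x)$, where $k$ satisfies (H1) only. We fix $m>0$ and set
\[
\ell:=(2m)^{1/d},\qquad M:=\max_{[-\ell,\ell]^d}k.
\]
We choose $R>0$ such that $k(z)>M$ for $|z|>R$. The function $k\wedge M$ is constant outside a compact set, hence uniformly continuous. We call $\omega$ its modulus of continuity.

\subsection{First properties of $\Ups$}\hfill

Any partial plan can be completed at a price of at most $M$ per unit of mass.

\begin{lemma}\label{lem_complete}
Let $f\in L^1_m$ and let $\gamma$ be a positive measure with $\gamma_x\le f$ and $\gamma_y\le1-f$. There is a positive measure $\eta$, concentrated on $\{c\le M\}$, such that $\gamma+\eta\in\PI_f$. In particular,
\begin{equation}\label{complete}
\Ups(f)\le\int c\,d\gamma+M\int(f-\gamma_x).
\end{equation}
\end{lemma}

\begin{proof}
Set $a:=f-\gamma_x$ and $b:=1-f-\gamma_y$, and partition $\R^d$ into cubes $Q$ of side $\ell$. Since $|Q|=2m$ and $\int\gamma_y=\int\gamma_x$, we have
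\[
\int_Qb\ge2m-\int f-\int\gamma_x\ge\int a\ge\int_Qa.
\]
Let $\eta$ be the sum of the measures $(a\chi_Q)\otimes(b\chi_Q)/\int_Qb$ over the cubes with $\int_Qa>0$. Then $\eta_x=a$ and $\eta_y\le b$, and $c\le M$ on each $Q\times Q$.
\end{proof}

Taking $\gamma=0$ gives $\Ups(f)\le Mm$. Restricting a plan of $\PI_f$ to $\{c\le M\}$ and then completing it does not increase its cost. Hence
\begin{equation}\label{range}
\text{in the definition of }\Ups(f)\text{, we may assume that }c\le M\text{ and }|y-x|\le R\quad\gamma\text{-a.e.}
\end{equation}

\begin{lemma}\label{lem_sets}
If $|E|\le m$, then $\Upss(E)=\Ups(\chi_E)$.
\end{lemma}

\begin{proof}
A plan from $E$ to a set disjoint from $E$ belongs to $\PI_{\chi_E}$, so $\Ups(\chi_E)\le\Upss(E)$. Conversely, let $\gamma\in\PI_{\chi_E}$ be as in~\eqref{range} and partition $\R^d$ into cubes $Q$ of diameter $\eps\le1$. As $\gamma_y\le1-\chi_E$, there are sets $F_Q\subset Q\setminus E$ with $|F_Q|=\int_Q\gamma_y$. Spreading uniformly over $F_Q$ the mass that $\gamma$ sends to $Q$, we get a plan from $E$ to $\bigcup_QF_Q$. Each destination has moved by at most $\eps$ and $k$ is uniformly continuous on $\overline B_{R+1}$, so the cost of this plan tends to $\int c\,d\gamma$ as $\eps\to0$.
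\end{proof}

\subsection{Existence of optimal potentials}\hfill

Let $\Phi$ be the set of pairs $(\vhi,u)$ of non-negative, continuous and integrable functions such that $\vhi(x)-u(y)\le c(x,y)$ for all $x,y\in\R^d$. (The potential $\psi$ of~\cite{CGM} is $-u$.) We define
\[
K_f(\vhi,u):=\int f\vhi-\int(1-f)u=\int f(\vhi+u)-\int u.
\]
Integrating the constraint against any $\gamma\in\PI_f$ gives
\begin{equation}\label{weak}
K_f(\vhi,u)\le\Ups(f)\qquad\text{for every }(\vhi,u)\in\Phi.
\end{equation}

\begin{proposition}\label{prop_dual}
For every $f\in L^1_m$ there is $(\vhi,u)\in\Phi$ with $K_f(\vhi,u)=\Ups(f)$. Moreover, $0\le\vhi\le u\le M$, $\int u\le2Mm$, and both functions have modulus of continuity $\omega$.
\end{proposition}

\begin{proof}~\\
\textit{Step 1. A multiplier for the constraint $\gamma_y\le1-f$.}

Let $\Gamma$ be the convex set of positive measures $\gamma$ of finite cost such that $\gamma_x=f$ and $\gamma_y$ is absolutely continuous. For $h\in L^1(\R^d)$, set
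\[
P(h):=\inf_{\gamma\in\Gamma}\Big\{\int c\,d\gamma+M\int(\gamma_y+f-1+h)_+\Big\}.
\]
The expression in braces is finite and jointly convex in $(\gamma,h)$, so $P$ is convex. It is also non-decreasing and $M$-Lipschitz. Therefore it has a subgradient $v$ at $0$, and we may take $v$ Borel with $0\le v\le M$.

We have $P(0)\ge\Ups(f)$. Indeed, given $\gamma\in\Gamma$, multiply it by $1\wedge\frac{1-f(y)}{\gamma_y(y)}$ (by $1$ where $\gamma_y$ vanishes). This enforces the constraint on the second marginal and removes the mass $\int(\gamma_y+f-1)_+$, so the claim follows from~\eqref{complete}.

Now fix $\gamma\in\Gamma$ and take $h:=(1-f)\chi_{B_n}-\gamma_y$. Then $\gamma_y+f-1+h\le0$, whence
\[
\int c\,d\gamma\ge P(h)\ge\Ups(f)+\int vh.
\]
Letting $n\to\infty$, we obtain by monotone convergence
\begin{equation}\label{multiplier}
\Ups(f)+\int(1-f)v\le\int\big(c(x,y)+v(y)\big)\,d\gamma\qquad\text{for every }\gamma\in\Gamma.
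\end{equation}

\noindent
\textit{Step 2. The potentials.}

Define
\[
\vhi(x):=\essinf_{y}\,\{c(x,y)+v(y)\},\qquad u(y):=\sup_{x}\,\{\vhi(x)-c(x,y)\}.
\]
Then $\vhi(x)-u(y)\le c(x,y)$. Since $c$ is continuous, non-negative and zero on the diagonal, $0\le\vhi\le u\le M$. These bounds show that neither formula changes when $c$ is replaced by $c\wedge M$, so $\vhi$ and $u$ have modulus of continuity $\omega$. In particular the supremum may be taken over $x\in\mathbb{Q}^d$, which gives $u\le v$ almost everywhere.

For $\eps>0$, the set $A_x:=\{y:c(x,y)+v(y)<\vhi(x)+\eps\}$ is bounded and has positive measure. Applying~\eqref{multiplier} to $d\gamma:=f(x)\,|A_x|^{-1}\chi_{A_x}(y)\,dx\,dy$ and letting $\eps\to0$, we get
\[
\Ups(f)+\int(1-f)u\le\int f\vhi.
\]
Thus $\int u\le\int f(\vhi+u)\le2Mm$, so $(\vhi,u)\in\Phi$. We conclude with~\eqref{weak}.
\end{proof}

\section{Balls are the only maximisers for radial costs}\label{sec_ball}

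We now take $c(x,y)=k(|y-x|)$ as in Theorem~\ref{thm_ball}. The hypotheses on $k$ are preserved by dilations, so we may assume that $m=|B_1|$. We fix any $f\in L^1(\R^d,[0,1])$ with $\int f=m$, and let $(\vhi,u)$ be given by Proposition~\ref{prop_dual}. For $\rho\ge1$ and $0\le s\le1$ we set
\[
u^*(\rho):=\min\big\{t\ge0:|\{u>t\}|\le|B_\rho|\big\},\qquad
\Lambda(s):=\min_{\rho\ge1}\big\{k(\rho-s)+u^*(\rho)\big\}.
\]
The first minimum exists because $t\mapsto|\{u>t\}|$ is right-continuous, and for $t\ge0$,
\begin{equation}\label{equimeas}
u^*(\rho)>t\quad\Longleftrightarrow\quad|\{u>t\}|>|B_\rho|.
\end{equation}
In particular $u^*$ is lower semi-continuous, with values in $[0,M]$. As $k$ is coercive, the second minimum exists too, and it may be taken over a bounded interval independent of $s$. Hence $\Lambda$ is continuous. It is also decreasing: if $s<s'\le1$ and $\rho$ is optimal for $s$, then $\Lambda(s')\le k(\rho-s')+u^*(\rho)<\Lambda(s)$.

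\begin{lemma}\label{lem_level}
For $0\le s<1$, the set $D_s:=\{\vhi\ge\Lambda(s)\}$ satisfies $|D_s|\le|B_s|$. If $s>0$ and equality holds, then $D_s$ is a ball up to a negligible set.
\end{lemma}

\begin{proof}
We may assume that $D_s$ is not empty. Let $\rho\ge1$ achieve the minimum in $\Lambda(s)$ and set $r:=\rho-s>0$. If $x\in D_s$ and $|y-x|<r$, then
\[
u(y)\ge\vhi(x)-k(|y-x|)>\Lambda(s)-k(r)=u^*(\rho).
\]
Hence $|D_s+B_r|\le|\{u>u^*(\rho)\}|\le|B_{s+r}|$. This forces $D_s$ to be bounded, and both assertions follow from Theorem~\ref{thm_BM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ball}]~\\
\textit{Step 1. $\Ups(f)\le\Ups(\chi_{B_1})$.}

For every $t>0$ we have
\begin{equation}\label{levelphi}
\int_{\{\vhi\ge t\}}f\le\big|\{x\in B_1:\Lambda(|x|)\ge t\}\big|.
\end{equation}
Indeed, if $t\le\Lambda(1)$ the right-hand side equals $m$. If $t=\Lambda(s)$ with $0\le s<1$, it equals $|B_s|$ and Lemma~\ref{lem_level} applies. If $t>\Lambda(0)$, the left-hand side is at most $|D_0|=0$. Moreover, by~\eqref{equimeas},
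\begin{equation}\label{levelu}
\int_{\{u>t\}}(1-f)\ge\big(|\{u>t\}|-m\big)_+=\big|\{y\notin B_1:u^*(|y|)>t\}\big|.
\end{equation}
Integrating~\eqref{levelphi} and~\eqref{levelu} in $t$ yields
\begin{equation}\label{chain}
\Ups(f)=\int f\vhi-\int(1-f)u\le\int_{B_1}\Lambda(|x|)\,dx-\int_{\R^d\setminus B_1}u^*(|y|)\,dy.
\end{equation}
For $|x|<1\le|y|$, the definition of $\Lambda$ gives $\Lambda(|x|)-u^*(|y|)\le k(|y|-|x|)\le c(x,y)$. Integrating against any $\gamma\in\PI_{\chi_{B_1}}$, we see that the right-hand side of~\eqref{chain} is at most $\Ups(\chi_{B_1})$. By translation invariance, all unit balls are maximisers of $\E(m)$.\medskip

\noindent
\textit{Step 2. The equality case.}

Assume that $\Ups(f)=\Ups(\chi_{B_1})$. Then~\eqref{levelphi} is an equality for almost every $t$. Since $\Lambda$ is continuous and decreasing, we can choose such levels of the form $t=\Lambda(s_n)$ with $0<s_n\uparrow1$. For these,
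\[
|B_{s_n}|=\int_{D_{s_n}}f\le|D_{s_n}|\le|B_{s_n}|.
\]
So $f=1$ almost everywhere on $D_{s_n}$, and by Lemma~\ref{lem_level} this set is a ball of radius $s_n$ up to a negligible set. These balls are nested, so their union is a ball of radius $1$. As $\int f=|B_1|$, $f$ is its characteristic function. The statement about $\Es(m)$ now follows from Lemma~\ref{lem_sets}.\medskip

\noindent
\textit{Step 3. The annulus.}

Set $A:=B_{2^{1/d}}\setminus B_1$. Let $F$ be admissible for $\Upss(B_1)$, with $|F\setminus A|>0$, and let $\gamma$ be an optimal plan from $B_1$ to $F$. For $\rho\ge1$, define $\tau(\rho)$ by $|B_{\tau(\rho)}|=m+|F\cap B_\rho|$, so that $1\le\tau(\rho)\le\rho\wedge2^{1/d}$. The map $y\mapsto|F\cap B_{|y|}|$ sends $\chi_F$ to the Lebesgue measure on $[0,m]$. Therefore $\tau(|y|)$ has the same distribution under $\chi_F$ as $|y|$ under $\chi_A$.

Let $\sigma$ be the uniform probability measure on $\mathbb{S}^{d-1}$. The image of $\gamma\otimes\sigma$ by
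\[
(x,y,\theta)\mapsto\big(|x|\,\theta,\ \tau(|y|)\,\theta\big)
\]
has radial marginals, which are thus $\chi_{B_1}$ and $\chi_A$. We have $0\le\tau(|y|)-|x|\le|y-x|$ for $\gamma$-almost every $(x,y)$, and the last inequality is strict when $|y|>2^{1/d}$. Hence
\[
\T_c(B_1,A)\le\int k\big(\tau(|y|)-|x|\big)\,d\gamma<\int c\,d\gamma=\T_c(B_1,F).\qedhere
\]
\end{proof}

\section{Existence of maximisers for non-radial costs}\label{sec_exist}

In this section $c(x,y)=k(y-x)$ with $k$ satisfying (H1) and (H3). The constants $M$, $R$ and the modulus $\omega$ are those associated with $m$ in Section~\ref{sec_dual}.

\subsection{Preliminary results}\hfill

\begin{lemma}\label{lem_scaling}
The function $e(m):=\E(m)/m$ is finite, positive and increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
We know that $e(m)\le M$. In a ball of radius $a$, the mass contained in the concentric ball of radius $a/2$ has to travel a distance at least $a/2$. Since $\inf_{|z|\ge a/2}k(z)>0$, this gives $e(m)>0$.

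Let $0<m'<m$ and $\lambda:=(m/m')^{1/d}$. By (H3), $k(z)-k(z/\lambda)$ is non-negative, and it is bounded away from zero on the compact set $\{e(m)/2\le k\le M\}$. So there is $\kappa\in(0,1)$ such that
\[
k(z/\lambda)\le(1-\kappa)k(z)+\kappa\,e(m)/2\qquad\text{whenever }k(z)\le M.
\]
Let $f$ have mass $m'$, so that $f_\lambda:=f(\cdot/\lambda)$ has mass $m$, and let $\gamma\in\PI_{f_\lambda}$ be as in~\eqref{range}. The image of $\lambda^{-d}\gamma$ by $(x,y)\mapsto(x/\lambda,y/\lambda)$ belongs to $\PI_f$, whence
\[
\frac{\Ups(f)}{m'}\le\frac1m\int k\Big(\frac{y-x}\lambda\Big)\,d\gamma\le\frac{1-\kappa}m\int c\,d\gamma+\frac\kappa2\,e(m).
\]
Optimising in $\gamma$ and then in $f$, we get $e(m')\le(1-\kappa/2)\,e(m)$.
\end{proof}

The equicontinuity of the potentials now localises the densities of large energy.

\begin{lemma}\label{lem_tight}
There is $R_*=R_*(m)$ such that every $f\in L^1(\R^d,[0,1])$ of mass $m$ satisfies
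\[
\Ups(f)\le m\max\Big\{\frac{e(m)}2,\ e\big(\mu(f)\big)\Big\},\qquad\text{where }\ \mu(f):=\max_{z\in\R^d}\int_{B_{R_*}(z)}f.
\]
\end{lemma}

\begin{proof}
Let $(\vhi,u)$ be given by Proposition~\ref{prop_dual} and set $S:=\{u>e(m)/4\}$. Outside $S$ we have $\vhi+u\le e(m)/2$, so by~\eqref{weak},
\begin{equation}\label{outside}
\Ups(f)=K_{f\chi_S}(\vhi,u)+\int_{\R^d\setminus S}f(\vhi+u)\le\Ups(f\chi_S)+\frac{e(m)}2\int_{\R^d\setminus S}f.
\end{equation}

Fix $\delta>0$ with $\omega(\delta)\le e(m)/8$. Then $u\ge e(m)/8$ on $B_\delta(x)$ for every $x\in S$. As $\int u\le2Mm$, a subset of $S$ whose points are at mutual distance at least $2\delta$ has at most $N:=16Mm/(e(m)|B_\delta|)$ elements. Taking a maximal such subset $\{x_j\}$, we have $S\subset\bigcup_jB_{2\delta}(x_j)$.

Let $U_i$ be the connected components of $\bigcup_jB_{2\delta+R}(x_j)$. Their diameters are at most $R_*:=2N(2\delta+R)$, so the functions $f_i:=f\chi_{S\cap U_i}$ have mass at most $\mu(f)$. A plan of $\PI_{f_i}$ with $|y-x|\le R$ is concentrated on $U_i\times U_i$, so the sum over $i$ of such plans belongs to $\PI_{f\chi_S}$. By~\eqref{range} and Lemma~\ref{lem_scaling},
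\[
\Ups(f\chi_S)\le\sum_i\Ups(f_i)\le e\big(\mu(f)\big)\int_Sf.
\]
Inserting this in~\eqref{outside} proves the lemma.
\end{proof}

\subsection{Construction of a maximiser}\hfill

\begin{proof}[Proof of Theorem~\ref{thm_exist}]
If $f$ is a maximiser of $\E(m)$, Lemmas~\ref{lem_scaling} and~\ref{lem_tight} give $\mu(f)=m$. This is the assertion about supports.

Let $f_n$ be a maximising sequence. The same lemmas give $\mu(f_n)\to m$, so after translations $\int_{B_{R_*}}f_n\to m$. Let $(\vhi_n,u_n)$ be the potentials of $f_n$ from Proposition~\ref{prop_dual}. Along a subsequence, $f_n$ converges weakly-$*$ in $L^\infty$ to a density $f$ of mass $m$ which vanishes outside $B_{R_*}$. By the Arzel\`a--Ascoli theorem, we may also assume that $(\vhi_n,u_n)$ converges locally uniformly to a pair $(\vhi,u)$. Since $0\le\vhi_n+u_n\le2M$, we have $\int f_n(\vhi_n+u_n)\to\int f(\vhi+u)$. By Fatou's lemma, $\int u\le\liminf\int u_n$. Hence $(\vhi,u)\in\Phi$ and
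\[
\E(m)=\lim_nK_{f_n}(\vhi_n,u_n)\le K_f(\vhi,u).
\]
Choose $E\subset B_{R_*}$ and $t\ge0$ such that $|E|=m$, $\vhi+u\ge t$ on $E$ and $\vhi+u\le t$ on $B_{R_*}\setminus E$. Then $\int(\chi_E-f)(\vhi+u-t)\ge0$, that is, $K_f(\vhi,u)\le K_{\chi_E}(\vhi,u)$. By~\eqref{weak} and Lemma~\ref{lem_sets},
\[
\E(m)\le\Ups(\chi_E)=\Upss(E)\le\Es(m)\le\E(m).
\]
Thus $\chi_E$ and $E$ are maximisers of $\E(m)$ and $\Es(m)$, and the two values agree.
\end{proof}

\end{document}
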